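\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\si}{\sigma}

\title{Global Strong Solutions to the Compressible Magnetohydrodynamic Equations with Vacuum and Small Critical Norms in General 3D Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic compressible magnetohydrodynamic equations with slip and perfectly conducting boundary conditions in a smooth bounded domain of $\R^3$ of arbitrary topology. We prove that a unique global strong solution exists if the initial density is bounded and close to its mean in $L^2$, the initial velocity is small in a critical norm of type $B^{1/2}_{2,\infty}$, and the initial magnetic field is close to a harmonic field of any size in a critical norm of type $B^{-1/4}_{4,\infty}$. Vacuum is allowed, no compatibility condition is needed, and the initial energy may be arbitrarily large. In particular, the bound in $H^s$, $s>1/2$, of the small energy theory is removed. In simply connected domains the solution decays exponentially. We also show that at the critical regularity the density has no uniform upper bound: it can become arbitrarily large for velocities that are arbitrarily small in $H^{1/2}$.
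\end{abstract}

\textbf{Keywords:} compressible magnetohydrodynamic equations; global strong solution; critical spaces; slip boundary condition; vacuum.

\textbf{AMS subject classifications:} 35Q35, 35K65, 76N10, 76W05

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer unit normal $n$. A viscous, resistive, barotropic fluid in $\Omega$ obeys the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\div u+\curl H\times H,\\
H_t-\curl(u\times H)=-\nu\curl\curl H,\qquad \div H=0.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity, $H$ the magnetic field and $P=a\rho^\gamma$ the pressure. The constants satisfy $a,\mu,\nu>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$. We prescribe
\begin{gather}
(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0),\label{ic}\\
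u\cdot n=H\cdot n=0,\qquad \curl u\times n=\curl H\times n=0\quad\text{on }\partial\Omega.\label{bc}
\end{gather}

The conditions \eqref{bc} describe a perfectly conducting wall along which the fluid slips. They bring in the topology of $\Omega$ through the space of harmonic fields
\[
\cH=\{h\in H^1(\Omega)^3:\ \div h=0,\ \curl h=0,\ h\cdot n|_{\partial\Omega}=0\}.
\]
This space is trivial if $\Omega$ is simply connected. In a solid torus it is spanned by the current-free toroidal field. Every $B\in\cH$, together with a constant density and $u=0$, is an equilibrium.

For the compressible MHD system with vacuum, Fan and Yu \cite{FY} constructed local strong solutions, and Hu and Wang \cite{HW} constructed global weak solutions. The global regularity theory grew out of Hoff's work \cite{Ho1,Ho2} on the Navier--Stokes equations. Huang, Li and Xin \cite{HLX} obtained classical solutions of small energy with vacuum in $\R^3$, and Li, Xu and Zhang \cite{LXZ} did the same for \eqref{mhd}; see \cite{HHPZ} for larger energies when $\gamma$ is near $1$. Cai and Li \cite{CL} treated the Navier--Stokes equations in bounded domains with slip conditions, including multiply connected domains under hypotheses on the friction matrix. Our starting point is the theorem of Chen, Huang and Shi \cite{CHS}. It states that in a simply connected domain, smooth compatible data with $0\le\rho_0\le\hat\rho$ and energy $C_0$ generate a global, exponentially decaying classical solution with $\rho\le2\hat\rho$, provided that
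\begin{equation}\label{old}
\|u_0\|_{H^s}\le M_1,\quad\|H_0\|_{H^s}\le M_2\quad\text{for some }s\in(\tfrac12,1],\qquad C_0\le\varepsilon(s,M_1,M_2,\hat\rho).
\end{equation}
Exterior domains and heat-conducting fluids were considered in \cite{CHS2,CCW}, and the stability of large solutions in \cite{LWZ}.

More recent work concerns the form of the smallness condition. In $\R^3$, Wen \cite{Wen} and Xu and Zhong \cite{XZ1,XZ2} assume that a scaling invariant product of an energy and an $H^1$-type quantity is small. In simply connected bounded domains, Xu and Zhong \cite{XZ3} solve the Navier--Stokes equations globally when $\nabla u_0$ and the initial pressure deviation are small in $L^2$. All these results with vacuum require quantitative control of a subcritical norm of the velocity, and they keep the density uniformly bounded. The critical theory of Danchin \cite{Da}, and of Danchin and Tolksdorf \cite{DT} in bounded domains, uses Besov spaces with third index $1$ and excludes vacuum. For inhomogeneous \emph{incompressible} fluids, Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} reached $u_0\in\dot B^{1/2}_{2,\infty}(\R^3)$. There the upper bound of the density is automatic. Our purpose is to reach this critical level for \eqref{mhd}, where that bound fails.

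We first fix some notation. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\int h=\int_\Omega h\,dx$, $\langle h\rangle=|\Omega|^{-1}\int h$ and $\dot h=h_t+u\cdot\nabla h$. We set
\[
\kappa=2\mu+\lambda,\qquad\bar\rho=\langle\rho_0\rangle,\qquad\bar P=P(\bar\rho),\qquad V=\{v\in H^1(\Omega)^3:v\cdot n|_{\partial\Omega}=0\}.
\]
Let $S(t)$ be the semigroup generated by $\nu\Delta$ on vector fields with $v\cdot n=0$ and $\curl v\times n=0$. Given $q\in(3,6)$, a \emph{strong solution} on $[0,T]$ is a solution of \eqref{mhd}--\eqref{bc} such that
\begin{equation}\label{class}
\begin{cases}
0\le\rho\in L^\infty(0,T;W^{1,q})\cap C(\bar\Omega\times[0,T]),\qquad\rho u,\,H\in C([0,T];L^2),\\
u,H\in L^\infty(0,T;V)\cap L^2(0,T;H^2),\quad u\in L^1(0,T;W^{2,q}),\quad\sqrt\rho\,u_t,\,H_t\in L^2(0,T;L^2),\\
\sqrt t\,(u,H)\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\qquad\sqrt t\,(u_t,H_t)\in L^2(0,T;H^1).
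\end{cases}
\end{equation}
For $B\in\cH$ and $0<t\le1$ we measure the data by the nondecreasing function
\begin{equation}\label{k}
k(t)=\sup_{0<\tau\le t}\Big\{\inf_{w\in V}\big(\tau^{-\frac14}\|\sqrt{\rho_0}(u_0-w)\|_2+\tau^{\frac14}\|w\|_{H^1}\big)+\tau^{\frac18}\|S(\tau)(H_0-B)\|_4\Big\}.
\end{equation}
The powers of $\tau$ are those dictated by the scaling $(u,H)\mapsto\ell\,(u,H)(\ell x,\ell^2t)$.

\begin{theorem}\label{th1}
Let $\Omega\subset\R^3$ be any bounded domain with smooth boundary. Let $B\in\cH$, $q\in(3,6)$, $\bar\rho>0$ and $\hat\rho\ge\bar\rho+1$. There are constants $\varepsilon,C>0$, depending only on $\mu,\lambda,\nu,a,\gamma,\bar\rho,\hat\rho,\Omega$ and $\|B\|_2$, with the following property. Suppose that
\begin{equation}\label{data}
\rho_0\in W^{1,q},\quad0\le\rho_0\le\hat\rho,\quad\langle\rho_0\rangle=\bar\rho,\qquad u_0,H_0\in V,\quad\div H_0=0,
\end{equation}
and that
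\begin{equation}\label{small}
\|\rho_0-\bar\rho\|_2+k(1)\le\delta
\end{equation}
for some $\delta\in(0,\varepsilon]$. Then \eqref{mhd}--\eqref{bc} has a unique strong solution on every interval $[0,T]$. For $t>0$ it satisfies
\begin{gather}
\|\rho(t)\|_\infty\le\min\Big\{C\min\{1,t\}^{-1/\gamma},\ \frac32\hat\rho\,\exp\Big(C\int_0^1k(\tau)\frac{d\tau}\tau\Big)\Big\},\label{rhobound}\\
\min\{1,t\}^{\frac14}\|u(t)\|_{H^1}+\min\{1,t\}^{\frac58}\|H(t)-B\|_{W^{1,4}}\le C\delta^{1/10}.\label{stab}
\end{gather}
If $\cH=\{0\}$, in particular if $\Omega$ is simply connected, then for each $r\in[1,\infty)$ there are $C_r,c_r>0$, depending only on $r$ and the quantities above, such that
\begin{equation}\label{decay}
\|\rho-\bar\rho\|_r+\|u\|_{W^{1,6}}+\|\sqrt\rho\,\dot u\|_2+\|H\|_{H^2}\le C_re^{-c_rt}\qquad\text{for a.e. }t\ge1.
\end{equation}
\end{theorem}

The integral in \eqref{rhobound} is finite, because the choice $w=u_0$ gives
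\begin{equation}\label{kH1}
k(\tau)\le C\tau^{1/8}\big(\|u_0\|_{H^1}+\|H_0-B\|_{H^1}\big).
\end{equation}
However, \eqref{small} does not control this integral. Our second result shows that the exponential factor in \eqref{rhobound} cannot be removed.

\begin{theorem}\label{th2}
There is $C>0$, with the same dependence as in Theorem \ref{th1}, such that the following holds. For all $N\ge1$ and $t_*>0$ there are fields $u_0\in C_c^\infty(\Omega)^3$, with $\|u_0\|_{H^{1/2}(\R^3)}+k(1)$ as small as we please, for which the global solution with data $(\bar\rho,u_0,B)$ satisfies
\[
\max_{\bar\Omega\times[0,t_*]}\rho\ge\bar\rho\,e^N,\qquad\text{while}\quad\int_0^1k(\tau)\frac{d\tau}\tau\le CN.
\]
\end{theorem}

\begin{remark}
By the definition of the real interpolation spaces, and by interpolation in \eqref{heat},
\[
k(1)\le C\big(\|u_0\|_{(L^2,V)_{1/2,\infty}}+\|H_0-B\|_{L^{3,\infty}}\big).
\]
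The space $(L^2,V)_{1/2,\infty}$ is the version of $B^{1/2}_{2,\infty}$ adapted to the condition $u\cdot n=0$, which matters at the exponent $1/2$. It contains the Fujita--Kato space $[L^2,V]_{1/2}$. It also contains every field whose extension by zero lies in $B^{1/2}_{2,\infty}(\R^3)$, as one sees by localizing, translating inward and mollifying. Thus a small vortex sheet, or a small singularity of order $|x|^{-1}$, may be smoothed at an arbitrarily fine scale, although the $H^{1/2}$ norm then becomes arbitrarily large. We do not claim that smallness of $u_0$ in $L^3$ suffices.
\end{remark}

\begin{remark}
Condition \eqref{old} implies \eqref{small}. Indeed, under \eqref{old} we have $u_0\in[L^2,V]_s$ and $H_0\in L^p$ for some $p>3$. So the expression in braces in \eqref{k} is at most $C(s,M_1,M_2)\tau^\beta$ for some $\beta>0$. Taking $w=0$ shows that it is also at most $CC_0^{1/2}\tau^{-1/4}$. Hence $k(1)$ and $\int_0^1k\,d\tau/\tau$ tend to zero with $C_0$, as does $\|\rho_0-\bar\rho\|_2$. We therefore recover the global existence, the bound $\rho\le2\hat\rho$ and the decay of \cite{CHS}. By uniqueness, our solution is then the classical solution found there. The condition of \cite{XZ3} also implies \eqref{small}, by \eqref{kH1}. Theorem \ref{th2} shows that the statement of \cite{CHS} is false for $s=1/2$. To our knowledge Theorem \ref{th1} is new even when $H\equiv0$.
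\end{remark}

\begin{remark}
The energy need not be small, even if $B=0$. Let $0\ne\chi\in C_c^\infty(\Omega)$ and $H_0=\curl(N^{-7/8}\chi\sin(Nx_1)e_3)$. Then $\|H_0\|_2\sim N^{1/8}$ as $N\to\infty$, whereas \eqref{heat} and \eqref{heatcurl} give
\[
\tau^{1/8}\|S(\tau)H_0\|_4\le C\tau^{1/8}\min\{N^{1/8},\tau^{-1/2}N^{-7/8}\}\le CN^{-1/8}.
\]
\end{remark}

\begin{remark}
Some restriction on $\Omega$ is necessary for \eqref{decay}. In a solid torus of revolution let $h=(-x_2,x_1,0)/(x_1^2+x_2^2)$. For small $c$, the fields $u=ch$ and $H=c'h$, with the density given by $\frac12|u|^2+\frac{a\gamma}{\gamma-1}\rho^{\gamma-1}=\text{const}$, form a steady solution.
\end{remark}

Let us describe the proof. By Theorem \ref{th2}, the usual a priori assumption $\rho\le2\hat\rho$ cannot be closed. We assume instead that, at small times, the excess of $\rho^\gamma$ over $(2\hat\rho)^\gamma$ has $L^p$ norm at most $t^{3/(2p)}$ for $1\le p\le24$. This assumption is scaling invariant, and it suffices for the critical estimate of $t^{1/4}\|u\|_{H^1}$. To recover it we prove two facts. The density of a particle grows by a factor close to $1$ on each interval $[t/2,t]$, and the particles with density above $2\hat\rho$ at time $t$ have mass $O(t^{3/2})$. A very dense particle must therefore have crossed the level $2\hat\rho$ very early, and such particles carry very little mass.

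Several tools come from earlier work. The effective viscous flux is used as in \cite{Ho1,Li}. Adding a potential of the momentum to $\log\rho$ is a device of Lions \cite{Li} and Desjardins \cite{De}; see \cite{FLL} for planar bounded domains. Here Lemma \ref{l-psi} takes the place of the commutator estimates. The magnetic field is treated by Kato's method \cite{Ka,Ca}. Splitting the data at each scale is in the spirit of \cite{Cal,HSWZZ}. We subtract the pressure part of the velocity as in \cite{Ho2,SWZ}, correct $\dot u$ at the boundary following Cai and Li \cite{CL}, and avoid compatibility conditions by time weights as in \cite{GLLZ}.

Section 2 contains the basic identities and the local theory. Sections 3 and 4 give the lower and higher order estimates, and Section 5 proves the theorems. The linear results that we quote are stated in the Appendix.

\section{Preliminaries}

We call a strong solution \emph{regular} if $\min\rho>0$ and $u,H$ belong to
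\[
\mathbb E_T=H^1(0,T;L^q)\cap L^2(0,T;W^{2,q})\cap C([0,T];W^{1,q}).
\]
Then $\rho_t\in L^\infty(0,T;L^q)$, and $u$ generates a flow on $\bar\Omega$. The identities below and the estimates of Sections 3 and 4 concern regular solutions. No constant in those estimates depends on $\min\rho_0$.

Put $b=H-B$, $\omega=\curl u$, $\cL=-\kappa\nabla\div+\mu\curl\curl$, and
\begin{gather*}
\fa(v,w)=\int(\kappa\div v\div w+\mu\curl v\cdot\curl w),\qquad F=\kappa\div u-(P-\bar P),\\
\cM=H\otimes H-B\otimes B-\tfrac12(|H|^2-|B|^2)I,\qquad f=\curl b\times H=\div\cM.
\end{gather*}
We abbreviate $U=\|u\|_{H^1}$ and $D=\|\sqrt\rho\,\dot u\|_2$. The equations for $u$ and $b$ read
\begin{equation}\label{eq}
\rho\dot u=\nabla F-\mu\curl\omega+f,\qquad b_t-\nu\Delta b=\curl(u\times H).
\end{equation}
On $\partial\Omega$ the vectors $u\times H$, $u\times b$ and $\cM n$ are normal. In particular $\int f\cdot\phi=-\int\cM:\nabla\phi$ for $\phi\in V$. For all $\phi\in H^1$,
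\begin{equation}\label{weak}
W(\phi):=\int\big((\rho\dot u-f)\cdot\phi+F\div\phi+\mu\,\omega\cdot\curl\phi\big)=\int_{\partial\Omega}F\,\phi\cdot n.
\end{equation}
Let $G(\rho)=\rho\int_{\bar\rho}^\rho(P(s)-\bar P)s^{-2}ds$, $E_1=\int(\frac12\rho|u|^2+G(\rho))$ and $E=E_1+\frac12\|b\|_2^2$. Testing \eqref{eq} with $u$ and $b$ gives
\begin{equation}\label{energy}
E_1'+\fa(u,u)=-\int\cM:\nabla u,\qquad E'+\fa(u,u)+\nu\|\curl b\|_2^2=0.
\end{equation}

The form $\fa$ vanishes on $\cH$. The next lemma compensates for this.

\begin{lemma}\label{l-coer}
If $\rho\ge0$, $\langle\rho\rangle=\bar\rho$ and $\|\rho\|_2\le K$, then
\begin{equation}\label{coer}
\|v\|_{H^1}^2\le C(K)\big(\fa(v,v)+\|\sqrt\rho\,v\|_2^2\big)\qquad\text{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are such $\rho_j$, and $v_j$ with $\|v_j\|_{H^1}=1$, for which the bracket tends to zero. Along a subsequence, $\rho_j\rightharpoonup\rho$ in $L^2$ and $v_j\to h\in\cH$ in $L^4$. By \eqref{gaffney}, $h\neq0$, and clearly $\int\rho|h|^2=0$. Since $h$ is real analytic, it is nonzero almost everywhere. Hence $\rho=0$, which contradicts $\langle\rho\rangle=\bar\rho$.
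\end{proof}

We use two solution operators for the Neumann problem. For a vector field $g$, let $\cN g$ be the function of mean zero such that $\int\nabla\cN g\cdot\nabla\phi=\int g\cdot\nabla\phi$ for all $\phi\in C^\infty(\bar\Omega)$. For a function $h$, let $\cK h=\nabla\varphi$, where $\Delta\varphi=h-\langle h\rangle$ and $\partial_n\varphi=0$. Since $\omega\times n=0$, the field $\curl\omega$ is orthogonal to gradients. So \eqref{eq} gives
\begin{equation}\label{F}
F-\langle F\rangle=\cN(\rho\dot u-f).
\end{equation}
Moreover,
\begin{equation}\label{split}
u=\kappa^{-1}\cK(P-\bar P)+w,\qquad(\cL+1)w=f-\rho\dot u+w,
\end{equation}
where $w$ satisfies the same boundary conditions as $u$.

\begin{lemma}
The function $\Phi=\frac1{2\kappa}\|F\|_2^2+\frac\mu2\|\omega\|_2^2+\int\cM:\nabla u$ satisfies
\begin{equation}\label{Phi}
\Phi'+D^2=\int\rho\dot u\cdot(u\cdot\nabla u)+\frac1\kappa\int P\big((\gamma-1)F\div u-u\cdot\nabla F\big)+\int\cM_t:\nabla u.
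\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=u_t\in V$ in \eqref{weak}. Then use $\kappa\div u_t=F_t+P_t$ and $P_t=-\div(Pu)-(\gamma-1)P\div u$.
\end{proof}

\begin{lemma}\label{l-psi}
Let $\psi=\cN(\rho u)$ and $R=\dot\psi-F$. Then
\begin{equation}\label{R}
R=\cN(f+g)+\langle u\cdot\nabla\psi+P-\bar P\rangle,\qquad g=(\nabla u+\nabla u^{T})\nabla\psi-(\div u)\nabla\psi-\rho u\cdot\nabla u.
\end{equation}
Along every particle path,
\begin{equation}\label{logrho}
\kappa\frac d{dt}\log\rho+P-\bar P=-F=R-\frac d{dt}\psi.
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi\in L^\infty(0,T;W^{2,q})$ and $\psi_t\in L^2(0,T;W^{1,q})$. So the chain rule holds along paths, and \eqref{logrho} is the continuity equation. For smooth $\phi$, the momentum equation and the definition of $\psi$ give
\begin{align*}
\int(\nabla\psi_t-\nabla F-f)\cdot\nabla\phi&=\int\rho u^iu^j\partial_{ij}\phi=\int\rho u\cdot\nabla(u\cdot\nabla\phi)-\int\rho(u\cdot\nabla u)\cdot\nabla\phi\\
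&=\int\nabla\psi\cdot\nabla(u\cdot\nabla\phi)-\int\rho(u\cdot\nabla u)\cdot\nabla\phi.
\end{align*}
Add $\int\nabla(u\cdot\nabla\psi)\cdot\nabla\phi$ to both sides, and note that
\[
\nabla\psi\cdot\nabla(u\cdot\nabla\phi)+\nabla(u\cdot\nabla\psi)\cdot\nabla\phi=(\nabla u+\nabla u^T)\nabla\psi\cdot\nabla\phi+u\cdot\nabla(\nabla\psi\cdot\nabla\phi).
\]
Since $u\cdot n=0$, we obtain $\int\nabla R\cdot\nabla\phi=\int(f+g)\cdot\nabla\phi$. Finally, $\langle\psi_t\rangle=0$ and $\langle F\rangle=-\langle P-\bar P\rangle$ determine $\langle R\rangle$.
\end{proof}

We end this section with the local theory. The arguments are standard, and we include them because $\Omega$ need not be simply connected.

\begin{lemma}\label{l-uniq}
Strong solutions, with or without vacuum, are unique.
\end{lemma}

\begin{proof}
Let $(\varrho,v,\beta)=(\rho_1-\rho_2,u_1-u_2,H_1-H_2)$ be the difference of two solutions with the same data. We have $\varrho_t+\div(\varrho u_1)=-\div(\rho_2v)$ and $\|\div(\rho_2v)\|_2\le C\|v\|_{H^1}$. Since $\nabla u_1\in L^1(0,T;L^\infty)$, it follows that
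\[
\|\varrho(t)\|_2^2+\|(P_1-P_2)(t)\|_2^2\le Ct\int_0^t\|v\|_{H^1}^2ds.
\]
With $\dot u_2=\partial_tu_2+u_2\cdot\nabla u_2$, we also have
\begin{gather*}
\rho_1(v_t+u_1\cdot\nabla v)+\cL v=-\varrho\dot u_2-\rho_1v\cdot\nabla u_2-\nabla(P_1-P_2)+\div(\cM_1-\cM_2),\\
\beta_t+\nu\curl\curl\beta=\curl(u_1\times\beta+v\times H_2).
\end{gather*}
Test these with $v$ and $c_1\beta$. Use \eqref{coer}, $|\int\varrho\dot u_2\cdot v|\le\|\varrho\|_2\|\dot u_2\|_3\|v\|_6$ and $\|v\times H_2\|_2\le C\|v\|_{H^1}$. For small $c_1,c_2>0$, the function $y=\|\sqrt{\rho_1}v\|_2^2+c_1\|\beta\|_2^2+c_2\int_0^t\|v\|_{H^1}^2$ then satisfies
\[
y'\le C\big(1+\|\nabla u_2\|_\infty+t\|\dot u_2\|_3^2+\|(u_1,H_1,H_2)\|_\infty^2\big)y.
\]
The coefficient is integrable by \eqref{class}. Moreover $y(0+)=0$, because $\rho_1v=\rho_1u_1-\rho_2u_2-\varrho u_2\to0$ in $L^2$ while $v$ stays bounded. Hence $y=0$.
\end{proof}

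\begin{lemma}\label{l-local}
Let $\rho_0\in W^{1,q}$, $\min\rho_0>0$, $u_0,H_0\in H^2\cap V$ and $\div H_0=0$. Then there is a regular solution on some interval $[0,T]$. The time $T$ is bounded below in terms of $\min\rho_0$ and the norms of the data in these spaces.
\end{lemma}

\begin{proof}
Consider the pairs $(v,K)$ in a closed ball of $\mathbb E_T$ that are tangent to $\partial\Omega$ and equal $(u_0,H_0)$ at $t=0$. Let $\rho$ solve the continuity equation with velocity $v$. Since $\|v\|_{L^1W^{2,q}}=O(\sqrt T)$, the density stays bounded in $W^{1,q}$ and $\|\rho-\rho_0\|_\infty\to0$ as $T\to0$, uniformly on the ball. Use Lemma \ref{A-par} to solve
\[
\rho_0u_t+\cL u=(\rho_0-\rho)v_t-\rho v\cdot\nabla v-\nabla P(\rho)+\curl K\times K,\qquad H_t-\nu\Delta H=\curl(v\times K)
\]
with \eqref{bc} and initial values $(u_0,H_0)$. The right sides tend to zero in $L^2(0,T;L^q)$ as $T\to0$, uniformly on the ball. So for a large radius and small $T$, the map $(v,K)\mapsto(u,H)$ preserves our set. This set is convex and compact in $L^2(0,T;W^{1,q})$. The map is continuous in that topology, by compactness and uniqueness for the linear problems. Schauder's theorem gives a fixed point. Testing the equation for $H$ with gradients shows that $\div H$ solves the Neumann heat equation with zero data, so $\div H=0$.

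The time derivatives of $\rho u\cdot\nabla u$, $\nabla P$, $f$ and $\curl(u\times H)$, as well as $\rho_tu_t$, belong to $L^2(0,T;V')$. Take difference quotients of the equations in time, and test with $t$ times the difference quotients of $u$ and $H$. This gives $\sqrt t\,(u_t,H_t)\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The rest of \eqref{class} follows from Lemma \ref{A-ell}.
\end{proof}

Differentiating the equations in time also shows that $u_{tt},H_{tt}\in L^2_{\rm loc}((0,T];V')$ for every regular solution.

\section{A priori estimates (I): lower order estimates}

Let $(\rho,u,H)$ be a regular solution on $[0,T]$ whose data satisfy \eqref{data} and \eqref{small} with $0<\delta\le1$. For a number $\eta\in(0,\frac12]$ to be fixed below, set
\begin{gather*}
T_0=\eta^8,\qquad\si(t)=\min\{t,T_0\},\qquad I_t=[t-\tfrac12\si(t),t],\qquad J_t=[t-\tfrac34\si(t),t],\\
m(t)=k(\si(t))+\delta^{1/10}\si(t)^{1/4},\qquad\xi=\big(\rho^\gamma-(2\hat\rho)^\gamma\big)_+,\\
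A(t)=\sup_{0<s\le t}\big(\si^{1/4}U+\si^{1/8}\|b\|_4+\si^{5/8}\|b\|_{W^{1,4}}\big)(s).
\end{gather*}
The functions $m$ and $A$ are nondecreasing, and $m\le2\delta^{1/10}$.

\begin{proposition}\label{prop}
There are $\eta,\varepsilon_1,C>0$, with the same dependence as $\varepsilon$ in Theorem \ref{th1}, such that the following holds. If $\delta\le\varepsilon_1$ and
\begin{equation}\label{boot}
A(t)\le\eta,\qquad\int(\xi+\xi^{24})(t)\le\si(t)^{3/2}\qquad(0<t\le T),
\end{equation}
then both inequalities hold with their right sides halved. Moreover, \eqref{rhobound} holds on $(0,T]$, and
\begin{equation}\label{main}
A(t)\le Cm(t),\qquad\int_{I_t}\|u\|_\infty^2\,ds\le Cm(t)^2.
\end{equation}
\end{proposition}

\begin{proof}
This follows from Lemmas \ref{l-u} and \ref{l-rho} below.
\end{proof}

In the rest of this section we assume \eqref{boot}. We first take $\eta$ small, and then $\delta$ small in terms of $\eta$; in particular $\delta^{4/5}\le T_0$. The constants $C,c$ are independent of $\delta$ and $T$. They are also independent of $\eta$ until it is fixed at the end of Lemma \ref{l-u}. For $s\in[t-\frac78\si(t),t]$ we have $\si(t)/8\le\si(s)\le\si(t)$. In estimates on this interval, $\si$, $m$ and $A$ denote their values at $t$.

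Since $2\hat\rho\ge1$, assumption \eqref{boot} gives
\begin{equation}\label{xi}
(\rho-2\hat\rho)_+\le\xi,\qquad\|\xi\|_p\le\si^{3/(2p)}\quad(1\le p\le24),\qquad\|\rho\|_{24}+\|P\|_{24}\le C.
\end{equation}
In particular \eqref{coer} applies. We have $\|b\|_\infty\le C\|b\|_4^{1/4}\|b\|_{W^{1,4}}^{3/4}\le CA\si^{-1/2}$. Since $B$ is smooth and $\si^{1/8}\le\eta$, it follows that
\begin{gather}
\si^{1/8}\|H\|_4+\si^{3/8}\|H\|_{12}+\si^{1/2}\|H\|_\infty+\si^{5/8}\|H\|_{W^{1,4}}\le C\eta,\label{H}\\
\|\cM\|_2\le C\eta\si^{-1/8}\|b\|_4\le C\eta A\si^{-1/4},\qquad\|f\|_2\le C\eta A\si^{-3/4}.\label{M}
\end{gather}

Although $E(0)$ may be large, the energy becomes small after a short time.

\begin{lemma}\label{l-en}
For $0<t\le T$,
\begin{equation}\label{en}
E_1(t)\le\delta,\qquad\int_{t-\si(t)}^tU^2ds\le C\delta,\qquad\Pi(t):=\|P-\bar P\|_4\le C\delta^{1/10}\le Cm\si^{-1/4}.
\end{equation}
Moreover, $\|b(t)\|_2^2\le\delta$ for $T_0/2\le t\le T$.
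\end{lemma}

\begin{proof}
Taking $\tau=1$ in \eqref{k} shows that $E_1(0)\le C\delta^2$. Let $T_1=\min\{T,T_0\}$ and $y=\sup_{t\le T_1}t^{1/8}\|b(t)\|_4$. By \eqref{energy}, \eqref{coer} and \eqref{M}, we have $E_1'+cU^2\le CE_1+C\eta^2y^2t^{-1/2}$ on $(0,T_1]$. Hence
\[
\sup_{t\le T_1}E_1+\int_0^{T_1}U^2dt\le C(\delta+\eta y)^2.
\]
In Duhamel's formula for $b$, apply \eqref{heatcurl} to $u\times b\in L^{12/5}$ and \eqref{heat} to $\curl(u\times B)\in L^2$. This gives
\[
\|b(t)\|_4\le\delta t^{-1/8}+C\eta y\int_0^t(t-s)^{-3/4}s^{-3/8}ds+C\int_0^t(t-s)^{-3/8}U\,ds.
\]
By the Cauchy--Schwarz inequality, $y\le C(\delta+\eta y)$. So $y\le C\delta$ for small $\eta$. In particular $E(t)\le C\eta^{-2}\delta^2$ for $T_0/2\le t\le T_1$. By \eqref{energy}, the same bound holds for $E$ at all later times and for $\int_0^T\fa(u,u)\,dt$. For small $\delta$, this and \eqref{coer} prove every claim except the bound on $\Pi$.

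Finally, $|P-\bar P|\le C(G^{1/2}+G)$ gives $\|P-\bar P\|_1\le C\delta^{1/2}$. Interpolating with the $L^{24}$ bound in \eqref{xi}, we get $\Pi\le C\delta^{5/46}\le C\delta^{1/10}$.
\end{proof}

In the next two lemmas we write $\tilde m=m+\eta A$.

\begin{lemma}\label{l-b}
For $0<t\le T$,
\[
\si^{1/8}\|b(t)\|_4+\si^{5/8}\|b(t)\|_{W^{1,4}}\le C\tilde m,\qquad\int_{J_t}\|\cM_t\|_2^2\,ds\le C\tilde m^2\si^{-3/2}.
\]
\end{lemma}

\begin{proof}
For $t\le T_0$, Duhamel's formula, \eqref{heatcurl} and \eqref{H} give
\[
\|b(t)\|_4\le k(t)t^{-1/8}+C\int_0^t(t-s)^{-3/4}\|u\|_6\|H\|_4\,ds\le C\tilde m\,t^{-1/8}.
\]
For $t>T_0$ we start from the time $t-T_0/2$ instead. The free term is then at most $CT_0^{-3/8}\delta^{1/2}\le CmT_0^{-1/8}$, by Lemma \ref{l-en} and $\delta^{4/5}\le T_0$. This proves the $L^4$ bound.

Next let $t_0=t-\frac78\si$. On $[t_0,t]$ write $\curl(u\times H)=h_1+h_2$, where $h_1=H\cdot\nabla u-H\div u$ and $h_2=-u\cdot\nabla H$. By \eqref{H},
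\[
\|h_1\|_2\le C\eta A\si^{-3/4},\qquad\|h_2\|_{12/5}\le C\eta A\si^{-7/8}.
\]
Thus $b=\beta_0+\beta_1+\beta_2$, where $\beta_0(s)=S(s-t_0)b(t_0)$ and $\beta_i$ is the Duhamel integral of $h_i$ from $t_0$. By \eqref{heat},
\[
\|b(t)\|_{W^{1,4}}\le C\si^{-1/2}\|b(t_0)\|_4+C\int_{t_0}^t\big((t-s)^{-7/8}\|h_1\|_2+(t-s)^{-3/4}\|h_2\|_{12/5}\big)ds\le C\tilde m\si^{-5/8}.
\]
Analyticity and maximal regularity (Lemma \ref{A-par}) give
\[
\si^{5/8}\|\partial_t\beta_0\|_{L^2(J_t;L^4)}+\si^{1/4}\|\partial_t\beta_1\|_{L^2(J_t;L^2)}+\si^{3/8}\|\partial_t\beta_2\|_{L^2(J_t;L^{12/5})}\le C\tilde m.
\]
We have $|\cM_t|\le C|H||b_t|$. Pairing the three terms with the bounds \eqref{H} in $L^4$, $L^\infty$ and $L^{12}$, respectively, proves the last claim.
\end{proof}

\begin{lemma}\label{l-u}
Let $Z=U+\Pi+\si^{1/2}(D+\|f\|_2)$. Then
\begin{equation}\label{Z}
\si^{3/8}\|u\|_{W^{1,4}}+\si^{1/4}\big(\|\nabla u\|_3+\|u\|_\infty\big)\le CZ.
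\end{equation}
If $\eta$ is small enough, then \eqref{main} holds and
\begin{equation}\label{Zint}
\int_{I_t}Z^2ds\le Cm^2\si^{1/2}.
\end{equation}
In particular $A(T)\le\eta/2$ for small $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{Z}.} Let $g_2=(\sqrt\rho-\sqrt{2\hat\rho})_+\sqrt\rho\,\dot u$, so that $\|\rho\dot u-g_2\|_2\le CD$. In \eqref{split} write $w=w_1+w_2$ with $w_2=-(\cL+1)^{-1}g_2$. By \eqref{xi}, Lemma \ref{A-ell} and Sobolev's inequality,
\begin{gather*}
\|w_2\|_{W^{1,4}}\le C\|g_2\|_{12/7}\le C\|\xi\|_6^{1/2}D\le C\si^{1/8}D,\\
\|w_2\|_{H^1}\le C\|g_2\|_{6/5}\le C\|\xi\|_{3/2}^{1/2}D\le C\si^{1/2}D.
\end{gather*}
Also $\|\cK(P-\bar P)\|_{W^{1,4}}\le C\Pi$. Hence $\|w_1\|_{H^1}+\si^{1/2}\|w_1\|_{H^2}\le CZ$, and
\[
\|w_1\|_{W^{1,4}}\le C\|w_1\|_{H^1}^{1/4}\|w_1\|_{H^2}^{3/4}\le C\si^{-3/8}Z.
\]
This bounds $\|u\|_{W^{1,4}}$. The other two norms in \eqref{Z} are at most $CU^{1/3}\|u\|_{W^{1,4}}^{2/3}$.

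\emph{Step 2: we show that}
\begin{equation}\label{Uint}
\int_{t-\si(t)}^tU^2ds\le C\tilde m(t)^2\si(t)^{1/2}.
\end{equation}
For $t>T_0$ this follows from \eqref{en} and $\delta^{4/5}\le T_0$. Fix $t\le T_0$, and let $m,\tilde m$ denote the values at $t$. By \eqref{k} there is a time-independent $w_*\in V$ with
\[
\|\sqrt{\rho_0}(u_0-w_*)\|_2\le mt^{1/4},\qquad\|w_*\|_{H^1}\le mt^{-1/4}.
\]
Take $\phi=v:=u-w_*$ in \eqref{weak}. For $0<s<t$ we obtain
\[
\frac12\frac d{ds}\|\sqrt\rho\,v\|_2^2+\fa(v,v)=-\fa(w_*,v)+\int(P-\bar P)\div v-\int\cM:\nabla v-\int\rho(u\cdot\nabla w_*)\cdot v.
\]
The first three terms on the right are at most $C\tilde ms^{-1/4}\|v\|_{H^1}$. The last one is at most $\|\nabla w_*\|_2\|u\|_6\|\rho v\|_3\le Cm(ts)^{-1/4}\|\rho v\|_3$. By \eqref{xi},
\[
\|\rho v\|_3\le C\|\sqrt\rho\,v\|_2^{1/2}\|v\|_6^{1/2}+\|\xi\|_6\|v\|_6\le C\big(t^{-1/4}\|\sqrt\rho\,v\|_2+t^{1/4}\|v\|_{H^1}\big).
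\]
Young's inequality and \eqref{coer} now give
\[
\frac d{ds}\|\sqrt\rho\,v\|_2^2+c\|v\|_{H^1}^2\le Ct^{-1}\|\sqrt\rho\,v\|_2^2+C\tilde m^2s^{-1/2}.
\]
By Gronwall's inequality, $\int_0^t\|v\|_{H^1}^2ds\le C\tilde m^2t^{1/2}$. This implies \eqref{Uint}.

\emph{Step 3: the pointwise bound.} We use \eqref{Phi} on $J_t$. By \eqref{coer}, \eqref{M} and \eqref{en},
\[
cU^2-C\tilde m^2\si^{-1/2}\le\Phi\le CU^2+C\tilde m^2\si^{-1/2},\qquad Z\le U+\si^{1/2}D+C\tilde m\si^{-1/4}.
\]
By \eqref{boot}, \eqref{xi} and \eqref{Z},
\[
\|\sqrt\rho\,u\cdot\nabla u\|_2\le C\|u\|_6\big(\|\nabla u\|_3+\|\xi\|_6^{1/2}\|\nabla u\|_4\big)\le C\eta\si^{-1/2}Z.
\]
From \eqref{F} we get $\|\nabla F\|_{12/7}\le C(D+\|f\|_2)\le C\si^{-1/2}Z$. So the pressure term in \eqref{Phi} is at most
\[
C\|P\|_4\big(\|F\|_4U+\|u\|_6\|\nabla F\|_{12/7}\big)\le C\si^{-1/2}ZU.
\]
For small $\eta$ we conclude that
\[
\Phi'+\tfrac12D^2\le C\si^{-1}U^2+C\tilde m^2\si^{-3/2}+\si\|\cM_t\|_2^2\qquad\text{on }J_t.
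\]
By \eqref{Uint} there is $t_1\in J_t\setminus I_t$ with $U(t_1)^2\le C\tilde m^2\si^{-1/2}$. Integrate from $t_1$ to $t$, and use \eqref{Uint} and Lemma \ref{l-b}. This gives
\[
U(t)^2+\int_{I_t}D^2ds\le C\tilde m^2\si^{-1/2}.
\]
Together with Lemma \ref{l-b} and monotonicity, this yields $A(t)\le C(m(t)+\eta A(t))$. We now fix $\eta$ so small that $A\le Cm$. Then \eqref{Zint} follows, and \eqref{Z} gives the second part of \eqref{main}.
\end{proof}

We next bound the integral of $F$ along a particle path over one interval $I_t$.

\begin{lemma}\label{l-F}
For $0<t\le T$,
\begin{equation}\label{Rint}
\int_{I_t}\|R\|_\infty\,ds\le Cm(m+\si^{1/8}).
\end{equation}
For every particle path $X$ and all $s_1,s_2\in I_t$,
\begin{equation}\label{Fint}
\Big|\int_{s_1}^{s_2}F(X(s),s)\,ds\Big|\le Cm(t).
\end{equation}
\end{lemma}

\begin{proof}
We work on $I_t$ and put $\ell=\si^{1/2}$. By \eqref{xi} and \eqref{Z},
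\[
\|\nabla\psi\|_{24}\le C\|\rho u\|_{24}\le C\|u\|_6^{1/4}\|u\|_\infty^{3/4}+C\|\xi\|_{24}\|u\|_\infty\le C\si^{-3/16}Z.
\]
So the field $g$ in \eqref{R} satisfies $\|g\|_{24/13}\le C\si^{-3/16}Z^2$ and $\|g\|_{24/7}\le C\si^{-9/16}Z^2$. Since $A\le Cm$, we also have $\si^{3/4}\|f\|_2+\si^{9/8}\|f\|_4\le Cm(m+\si^{1/8})$. Apply \eqref{morrey} to $\cN g$ with exponents $(\frac{24}{13},\frac{24}7)$, and to $\cN f$ with exponents $(2,4)$. The mean value in \eqref{R} is at most $C\si^{-3/16}Z^2+Cm\si^{-1/4}$. Altogether,
\[
\|R\|_\infty\le C\si^{-1/2}Z^2+Cm(m+\si^{1/8})\si^{-1},
\]
and \eqref{Rint} follows from \eqref{Zint}.

Since $F=\dot\psi-R$, it remains to bound the oscillation of $\psi(X(s),s)$ on $I_t$. Let $O=\{x\in\Omega:|x-X(t)|<\ell\}$, so that $|O|\ge c\ell^3$, and let $\psi_O(s)$ be the mean of $\psi(\cdot,s)$ over $O$. By \eqref{main}, $|X(s)-X(t)|\le Cm\ell\le\ell$. Write
\[
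\rho u=\min\{\rho,2\hat\rho\}u+(\rho-2\hat\rho)_+u.
\]
The first term has $L^6$ norm at most $CU$. The second has $L^4$ norm at most $C\|\xi\|_{12}U\le C\si^{1/8}U$. Morrey's inequality for the two corresponding parts of $\psi$ gives
\[
|\psi(X(s),s)-\psi_O(s)|\le C(\ell^{1/2}+\ell^{1/4}\si^{1/8})U\le Cm.
\]
Finally, $\psi_t=F+R-u\cdot\nabla\psi$ implies
\[
|\psi_O'|\le C\ell^{-3/2}\|F\|_2+\|R\|_\infty+C\ell^{-1/8}\|u\|_\infty\|\nabla\psi\|_{24}\le Cm\si^{-1}+\|R\|_\infty+C\si^{-1/2}Z^2.
\]
The integral of the right side over $I_t$ is at most $Cm$. This proves \eqref{Fint}.
\end{proof}

We can now recover the assumption on the density.

\begin{lemma}\label{l-rho}
If $\delta$ is small, then $\int(\xi+\xi^{24})\le\frac12\si^{3/2}$ and \eqref{rhobound} hold on $(0,T]$.
\end{lemma}

\begin{proof}
\emph{Step 1: one particle.} Let $\varrho(s)=\rho(X(s),s)$ and $\tilde\varrho=\max\{\varrho,\hat\rho\}$. Since $P\ge\bar P$ where $\rho\ge\hat\rho$, \eqref{logrho} and \eqref{Fint} give
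\begin{equation}\label{step}
\tilde\varrho(t)\le e^{Cm(t)}\,\tilde\varrho\big(t-\tfrac12\si(t)\big).
\end{equation}
Choose $\theta=C\delta^{1/10}$ so that it bounds both this exponent and $\kappa^{-1}$ times the right side of \eqref{Fint}.

The function $y=1/P(\varrho)$ solves $y'=\frac\gamma\kappa\big(1+(F-\bar P)y\big)$. Hence
\[
y(t)\ge\frac\gamma\kappa\int_{I_t}\exp\Big(\frac\gamma\kappa\int_s^t(F-\bar P)\,ds'\Big)ds\ge c\,\si(t).
\]
Thus $\rho^\gamma\le C/\si$, which is the first bound in \eqref{rhobound}. By \eqref{en}, $|\{\rho>2\hat\rho\}|\le C\delta$. So for $t\ge T_0$ and small $\delta$,
\[
\int(\xi+\xi^{24})\le CT_0^{-24}\delta\le\tfrac12T_0^{3/2}.
\]

\emph{Step 2: the excess for $t\le T_0$.} By \eqref{xi} and \eqref{Z},
\[
\|\sqrt\rho\,\div u\|_2\le CU+C\|\xi\|_2^{1/2}\|\nabla u\|_4\le CZ.
\]
Using \eqref{Zint} on dyadic intervals, we get $\int_0^t\|\sqrt\rho\,\div u\|_2\,ds\le C\theta t^{3/4}$. A particle with $\varrho(t)>2\hat\rho$ satisfies $\int_0^t|\div u|(X(s),s)\,ds\ge\log2$. The flow carries the measure $\rho_0\,dx$ to $\rho(s)\,dx$. So the inequalities of Chebyshev and Minkowski in $L^2(\rho_0\,dx)$ yield
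\[
\int_{\{\rho(t)>2\hat\rho\}}\rho(t)\,dx\le C\theta^2t^{3/2}.
\]
If $\varrho(t)>2\hat\rho e^{j\theta}$ for an integer $j\ge0$, then $\varrho(2^{-j}t)>2\hat\rho$ by \eqref{step}. Conservation of mass therefore gives
\[
\int_{\{\rho(t)>2\hat\rho e^{j\theta}\}}\rho(t)\,dx\le C\theta^2(2^{-j}t)^{3/2}.
\]
Take $\delta$ so small that $e^{24\gamma\theta}\le2$. Then
\[
\int(\xi+\xi^{24})\le2\int_{\{\rho>2\hat\rho\}}\rho^{24\gamma}\le C\theta^2t^{3/2}\sum_{j\ge0}e^{24\gamma\theta j}2^{-3j/2}\le C\theta^2t^{3/2}.
\]
This is at most $\frac12t^{3/2}$ for small $\delta$.

\emph{Step 3: the second bound in \eqref{rhobound}.} For $t\le T_0$, iterate \eqref{step} down to time zero. Since $k$ is nondecreasing and $2T_0\le1$,
\begin{equation}\label{sum}
\log\frac{\tilde\varrho(t)}{\hat\rho}\le C\sum_{j\ge0}m(2^{-j}T_0)\le C\delta^{1/10}+C\int_0^1k(\tau)\frac{d\tau}\tau.
\end{equation}
For $t>T_0$ we argue as in Zlotnik's lemma \cite{Zl}. Suppose $\varrho(t)>\hat\rho$, and let $s\ge T_0$ be minimal with $\varrho\ge\hat\rho$ on $[s,t]$. Then $\varrho(s)\le\tilde\varrho(T_0)$. Cut $[s,t]$ into pieces of length at most $T_0/2$. By \eqref{logrho} and \eqref{Fint}, for small $\delta$,
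\[
\log\frac{\varrho(t)}{\varrho(s)}\le\theta+\Big(\frac{2\theta}{T_0}-\frac{P(\hat\rho)-\bar P}\kappa\Big)(t-s)\le\theta.
\]
Combining this with \eqref{sum}, and decreasing $\delta$ once more, completes the proof.
\end{proof}

\section{A priori estimates (II): higher order estimates}

No smallness is used in this section. We consider a regular solution on $I=[t_0,t_0+L]$ such that
\begin{equation}\label{K}
\|(u,H)(t_0)\|_{H^1}+\sup_I\big(\|\rho\|_\infty+\|\sqrt\rho\,u\|_2+\|H\|_4\big)+\int_I\|(u,H)\|_\infty^2\,dt\le K.
\end{equation}
Constants may now depend on $K$ and on an upper bound for $L$.

\begin{lemma}\label{l-h1}
We have $\sup_I\|(u,H)\|_{H^1}^2+\int_I(D^2+\|b_t\|_2^2)\,dt\le C$.
\end{lemma}

\begin{proof}
By \eqref{F}, the right side of \eqref{Phi} is at most
\[
CU\big(\|u\|_\infty D+1+U+D+\|H\|_\infty\|b\|_{H^1}+\|H\|_\infty\|b_t\|_2\big).
\]
Testing the equation for $b$ with $b_t$ gives
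\[
\nu\frac d{dt}\|\curl b\|_2^2+\|b_t\|_2^2\le C\big(\|H\|_\infty^2U^2+\|u\|_\infty^2\|H\|_{H^1}^2\big).
\]
Since $\|\cM\|_2\le C$, there is $C_*$ such that $Y=\Phi+\nu\|\curl b\|_2^2+C_*$ is comparable to $1+\|(u,H)\|_{H^1}^2$. Thus
\[
Y'+\tfrac12\big(D^2+\|b_t\|_2^2\big)\le C\big(1+\|(u,H)\|_\infty^2\big)Y,
\]
and Gronwall's inequality applies.
\end{proof}

Extend $n$ smoothly to $\bar\Omega$. If $\phi\in H^2\cap V$, differentiating $\phi\cdot n=0$ along $u$ gives
\begin{equation}\label{tang}
(u\cdot\nabla\phi)\cdot n=-(u\cdot\nabla n)\cdot\phi\quad\text{on }\partial\Omega.
\end{equation}
Hence $z=\dot u+Q$, where $Q=((u\cdot\nabla n)\cdot u)\,n$, takes values in $V$. Put
\[
\Lambda=U+\|b\|_{H^1}+\|P-\bar P\|_6,\qquad\Xi=\|\sqrt\rho\,z\|_2+\|b_t\|_2+\Lambda.
\]
By Lemma \ref{l-h1}, $\Lambda\le C$, $\|Q\|_3\le C\Lambda$ and $\int_I\Xi^2dt\le C$.

\begin{lemma}\label{l-h2}
We have
\begin{gather}
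D+\|b\|_{H^2}+\|F\|_{H^1}+\|u\|_{W^{1,6}}\le C\Xi,\label{Xi}\\
\sup_I(t-t_0)\big(\|\sqrt\rho\,z\|_2^2+\|b_t\|_2^2\big)+\int_I(t-t_0)\|(z,b_t)\|_{H^1}^2dt\le C\int_I\Xi^2dt\le C.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\curl(u\times H)\|_2\le CU(\|H\|_\infty+\|\nabla H\|_3)\le CU(1+\|b\|_{H^2}^{1/2})$. So Lemma \ref{A-ell} gives $\|b\|_{H^2}\le C\Xi$. Then $\|f\|_2\le C\|\nabla b\|_3\|H\|_6\le C\Xi$, and \eqref{F} and \eqref{split} give the rest of \eqref{Xi}.

Let $\phi\in V$ be smooth and independent of $t$. By \eqref{weak} and \eqref{tang},
\begin{equation}\label{dW}
\frac d{dt}W(\phi)-W(u\cdot\nabla\phi)=\int_{\partial\Omega}F\,(u\cdot\nabla n)\cdot\phi.
\end{equation}
Since $u\cdot n=0$, the terms containing $F$ and $\omega$ on the left are equal to
\[
\int\big((\dot F+F\div u)\div\phi-F\,\partial_iu^j\partial_j\phi^i\big)+\mu\int\big((\dot\omega+\omega\div u)\cdot\curl\phi-\omega\cdot(\nabla u^j\times\partial_j\phi)\big).
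\]
Here $\dot F=\kappa\div\dot u-\kappa\,\partial_iu^j\partial_ju^i+\gamma P\div u$ and $\dot\omega=\curl\dot u-\nabla u^j\times\partial_ju$. Substituting $\dot u=z-Q$ in \eqref{dW}, we find that $\rho(z_t+u\cdot\nabla z)+\fa(z,\cdot)=\mathcal R$ in $V'$, where
\[
|\mathcal R(\phi)|\le C\int\big(|\nabla u|^2+|\nabla u|+|\cM_t|+|f||u|+|\nabla Q|\big)|\nabla\phi|+\int\rho|\dot Q||\phi|+C\int_{\partial\Omega}|F||u||\phi|.
\]
By \eqref{Xi},
\begin{gather*}
\|\nabla u\|_4^2+\|\cM_t\|_2\le C(1+\Xi)\Xi,\qquad\||f||u|\|_2\le C\|\nabla b\|_6\|H\|_6\|u\|_6\le C\Xi,\\
\|Q\|_{H^1}\le C\Xi,\qquad\|\rho\dot Q\|_{6/5}\le C\big(D\|u\|_3+\|u\|_6^3\big)\le C\Xi.
\end{gather*}
The boundary term is at most $C\|F\|_{H^1}U\|\phi\|_{H^1}$, by the trace embedding of $H^1$ into $L^4(\partial\Omega)$. Thus $\|\mathcal R\|_{V'}\le C(1+\Xi)\Xi$. Since $z\in L^2_{\rm loc}V$ and $z_t\in L^2_{\rm loc}V'$, we may test with $z$. Using \eqref{coer}, we get
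\[
\frac d{dt}\|\sqrt\rho\,z\|_2^2+c\|z\|_{H^1}^2\le C(1+\Xi^2)\Xi^2.
\]
Next, differentiate the equation for $b$ in time and test with $b_t$. Since $\|u_t\|_3\le C(\|z\|_{H^1}+\Xi)$,
\[
\frac d{dt}\|b_t\|_2^2+c\|b_t\|_{H^1}^2\le C\big(\|b_t\|_2^2+\|u_t\times H\|_2^2+\|u\times b_t\|_2^2\big)\le C\|z\|_{H^1}^2+C(1+\Xi^2)\Xi^2.
\]
For small $c_1>0$, the function $\Psi=\|\sqrt\rho\,z\|_2^2+c_1\|b_t\|_2^2$ therefore satisfies
\[
\Psi'+c\|(z,b_t)\|_{H^1}^2\le C\Xi^2\Psi+C\Xi^2.
\]
As $\Psi$ is integrable, $(t-t_0)\Psi\to0$ along a sequence $t\downarrow t_0$. Multiplying by $t-t_0$ and applying Gronwall's inequality proves \eqref{second}.
\end{proof}

\begin{lemma}\label{l-h3}
Let $I=[0,T]$. Then all the norms in \eqref{class}, as well as $\|\rho_t\|_{L^\infty L^2}$ and $\|(\rho u)_t\|_{L^2L^2}$, are bounded in terms of $K$, $T$, $q$ and $\|\nabla\rho_0\|_q$.
\end{lemma}

\begin{proof}
Let $\Gamma=1+\|\rho\dot u\|_q+\|f\|_q$ and $\vartheta=\frac32-\frac3q\in(0,1)$. By \eqref{Xi} and \eqref{second}, $\sqrt t\,\dot u$ is bounded in $L^2(0,T;H^1)$, and
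\[
\|\rho\dot u\|_q\le CD^{1-\vartheta}\big(\sqrt t\,\|\dot u\|_6\big)^\vartheta t^{-\vartheta/2},\qquad\|f\|_q+\|\curl(u\times H)\|_q\le C(1+\Xi^2).
\]
Hence $\int_0^T(\Gamma+t\Gamma^2)\,dt\le C$. From \eqref{split} and Lemmas \ref{A-ell} and \ref{A-neu},
\[
\|u\|_{W^{2,q}}\le C(\Gamma+\|\nabla\rho\|_q),\qquad\|\nabla u\|_\infty\le C\Gamma+C\log(2+\|\nabla\rho\|_q).
\]
The continuity equation gives $\frac d{dt}\|\nabla\rho\|_q\le C\|\nabla u\|_\infty\|\nabla\rho\|_q+C\|u\|_{W^{2,q}}$. So $y=\log(2+\|\nabla\rho\|_q)$ satisfies $y'\le C(\Gamma+y)$, and it is bounded.

This bounds $u$ in $L^1W^{2,q}$ and $\sqrt t\,u$ in $L^2W^{2,q}$. The remaining bounds follow from Lemmas \ref{l-h1} and \ref{l-h2} together with
\begin{gather*}
\|u\|_{H^2}\le C(1+\Xi),\qquad\|u\cdot\nabla u\|_{H^1}\le C\|u\|_{H^2}^2,\qquad\|b\|_{W^{2,q}}\le C\big(1+\Xi^2+\|b_t\|_{H^1}\big),\\
\|\rho_t\|_2\le CU,\qquad\|(\rho u)_t\|_2\le C\big(D+\|u\|_\infty\big).\qedhere
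\end{gather*}
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
Uniqueness is Lemma \ref{l-uniq}. We take $\varepsilon=\varepsilon_1/2$.

\emph{Step 1: regular data.} Assume \eqref{data} and \eqref{small} with $\delta\le\varepsilon_1$, and assume also that $\min\rho_0>0$ and $u_0,H_0\in H^2$. Let $[0,T^*)$ be the maximal interval of the regular solution. By \eqref{class}, $A$ is continuous, $A(0+)=0$, and $\xi=0$ for small times. Proposition \ref{prop} and a continuity argument show that \eqref{boot}, \eqref{main} and \eqref{rhobound} hold on $(0,T^*)$. This gives \eqref{stab}.

By \eqref{kH1}, $m\le C\si^{1/8}$, with $C$ depending on $\|(u_0,H_0)\|_{H^1}$. So \eqref{main} gives $\|b\|_4\le C$ and $\|b\|_\infty\le C\si^{-3/8}$, and its second part can be summed over dyadic intervals. Thus \eqref{K} holds on $[0,T]$ for every $T<T^*$, with $K$ controlled by $T$ and $\|(u_0,H_0)\|_{H^1}$.

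Suppose that $T^*<\infty$. By Lemma \ref{l-h3}, $\|\rho\|_{W^{1,q}}+\|(u,H)\|_{H^2}$ stays bounded as $t\uparrow T^*$. Also $\rho\ge\min\rho_0\exp(-\int_0^{T^*}\|\div u\|_\infty dt)>0$. Lemmas \ref{l-local} and \ref{l-uniq} then extend the solution beyond $T^*$, a contradiction. Hence $T^*=\infty$.

\emph{Step 2: decay.} Let $\cH=\{0\}$, so that $b=H$ and $\fa$ is coercive on $V$. By Proposition \ref{prop}, \eqref{K} holds for all $t_0\ge\frac14$ and $L\le1$, with $K$ independent of $t_0$ and of the data. Let $\phi=\cK(\rho-\bar\rho)$. Then $\phi_t=-\nabla\psi$, and for $t\ge\frac14$,
\begin{align*}
\frac d{dt}\int\rho u\cdot\phi&=-\int F(\rho-\bar\rho)+\int(\rho u\otimes u-\cM):\nabla\phi-\|\nabla\psi\|_2^2\\
&\ge c\|\rho-\bar\rho\|_2^2-C\big(U^2+\|b\|_{H^1}^2\big).
\end{align*}
For small $c_1>0$, the function $\tilde E=E-c_1\int\rho u\cdot\phi$ is comparable to $E$. By \eqref{energy}, it satisfies $\tilde E'+c(\tilde E+U^2+\|b\|_{H^1}^2)\le0$. Since $\rho$ is bounded, it follows that, with a smaller $c$,
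\[
E(t)+\int_{t-1/2}^t\Lambda^2ds\le Ce^{-ct}\qquad(t\ge1).
\]
Testing \eqref{eq} with $z$ and $b_t$ gives $\|\sqrt\rho\,z\|_2^2+\|b_t\|_2^2\le C\Lambda\|(z,b_t)\|_{H^1}$. By \eqref{second} on $[t-\frac34,t]$, we have $\int_{t-1/2}^t\|(z,b_t)\|_{H^1}^2ds\le C$. Hence $\int_{t-1/2}^t\Xi^2ds$ decays exponentially. By \eqref{second} on $[t-\frac12,t]$, so do $\|\sqrt\rho\,z\|_2$ and $\|b_t\|_2$. Finally,
\[
\fa(u,u)+\nu\|\curl b\|_2^2=-E'=-\int\big(\rho\dot u\cdot u+b_t\cdot b-(P-\bar P)\div u\big)\le CE^{1/2}.
\]
Thus $\Xi$ decays exponentially. Now \eqref{decay} follows from \eqref{Xi}, \eqref{rhobound} and the decay of $E$.

\emph{Step 3: general data.} Let
\[
\rho_0^j=(1-\tfrac1j)\rho_0+\tfrac1j\bar\rho,\qquad u_0^j=S(\tfrac1j)u_0,\qquad H_0^j=S(\tfrac1j)H_0.
\]
These data satisfy \eqref{data}, have the additional properties required in Step 1, and converge to $(\rho_0,u_0,H_0)$ in $W^{1,q}\times V\times V$. Let $k_j$ be the corresponding functions \eqref{k}. By \eqref{kH1}, $k_j(\tau)\le C\tau^{1/8}$ uniformly in $j$. The infimum in \eqref{k} may be restricted to $\|w\|_{H^1}\le\|u_0\|_{H^1}$, and uniformly for such $w$,
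\[
\big\|(\rho_0^j)^{1/2}(u_0^j-w)\big\|_2\le\|\sqrt{\rho_0}(u_0-w)\|_2+o(1).
\]
Treating small $\tau$ and the remaining $\tau$ separately, we obtain $\limsup_jk_j(t)\le k(t)$ for every $t$. Fatou's lemma then gives $\limsup_j\int_0^1k_j\,d\tau/\tau\le\int_0^1k\,d\tau/\tau$.

For large $j$, Steps 1 and 2 apply with $2\delta$ in place of $\delta$, and the bounds of Lemma \ref{l-h3} are uniform in $j$. By the Aubin--Lions lemma, along a subsequence and for all $0<\tau<T$,
\begin{gather*}
\rho^j\to\rho\ \text{ in }C(\bar\Omega\times[0,T]),\qquad(\rho^ju^j,H^j)\to(\rho u,H)\ \text{ in }C([0,T];L^2),\\
(u^j,H^j)\to(u,H)\ \text{ in }C([\tau,T];H^1).
\end{gather*}
The limit solves \eqref{mhd}--\eqref{bc}. By lower semicontinuity it satisfies \eqref{class} and \eqref{rhobound}--\eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume that $0\in\Omega$. After decreasing $t_*$, we may also assume that $t_*\le T_0$ and $t_*P(\bar\rho e^N)\le\kappa N/2$. Let $\chi$ be smooth, supported in a ball about $0$ contained in $\Omega$, with $\chi(0)=1$. For a large integer $J$ put
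\[
u_0=\nabla\varphi,\qquad\varphi(x)=\frac{2\kappa N}{\bar\rho J}\sum_{j=1}^J\chi(2^jx).
\]
The fields $v_j=\nabla(\chi(2^j\cdot))$ satisfy $\|v_j\|_2\le C2^{-j/2}$ and $\|v_j\|_{H^1}\le C2^{j/2}$. Hence $|(v_i,v_j)_{H^{1/2}(\R^3)}|\le C2^{-|i-j|/2}$, and $\|u_0\|_{H^{1/2}(\R^3)}\le CNJ^{-1/2}$. In \eqref{k}, take for $w$ the part of $u_0$ with $4^j\tau\le1$. This gives
\[
k(\tau)\le\frac{CN}J\min\{1,(4^J\tau)^{1/4}\},\qquad\int_0^1k(\tau)\frac{d\tau}\tau\le CN.
\]
So \eqref{small} holds with $\delta=CN/J$. For large $J$ the solution is global and regular, by Step 1 above.

Let $J\to\infty$ with $N$ fixed. By \eqref{Rint}, \eqref{sum} and $m\le2\delta^{1/10}$,
\[
\int_0^{t_*}\|R\|_\infty\,dt\le CN\delta^{1/10}\to0.
\]
Moreover, $\|\psi(t_*)\|_\infty\le C\|\rho u(t_*)\|_4\le CU(t_*)\to0$, while $\psi(0,0)=\bar\rho(\varphi(0)-\langle\varphi\rangle)\to2\kappa N$. Let $X$ be the path with $X(0)=0$. If $\rho\le\bar\rho e^N$ on $\bar\Omega\times[0,t_*]$, then integrating \eqref{logrho} gives
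\[
\kappa N\ge\kappa\log\frac{\rho(X(t_*),t_*)}{\bar\rho}\ge2\kappa N-t_*P(\bar\rho e^N)-o(1)\ge\frac32\kappa N-o(1).
\]
This is impossible for large $J$.
\end{proof}

\appendix
\section{Some basic linear theory and inequalities}

Throughout, $\Omega$ is a smooth bounded domain of any topology, and $1<p<\infty$. By the slip conditions we mean $v\cdot n=0$ and $\curl v\times n=0$ on $\partial\Omega$. For the first lemma see \cite{Sch,ADN}.

\begin{lemma}\label{A-ell}
The space $\cH$ is finite dimensional and consists of fields that are smooth on $\bar\Omega$. For $v\in V$,
\begin{equation}\label{gaffney}
\|v\|_{H^1}\le C\big(\|\div v\|_2+\|\curl v\|_2+\|v\|_2\big),
\end{equation}
and the last term may be omitted if $\cH=\{0\}$. The operators $\cL+1$ and $1-\nu\Delta$ are isomorphisms from the fields in $W^{2,p}$ satisfying the slip conditions onto $L^p$.
\end{lemma}

\begin{lemma}\label{A-neu}
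We have $\|\cN g\|_{W^{1,p}}\le C\|g\|_p$, and $\|\cK h\|_{W^{j+1,p}}\le C\|h\|_{W^{j,p}}$ for $j=0,1$. If $q>3$ and $\|h\|_\infty\le K$, then
\[
\|\nabla\cK h\|_\infty\le C(K,q)\log(2+\|\nabla h\|_q).
\]
\end{lemma}

The first bounds are the $L^p$ theory of the Neumann problem \cite{ADN,NS}. For the last one, the Neumann function $\mathcal G$, normalized to have mean zero, satisfies $|\nabla_x^2\mathcal G(x,y)|\le C|x-y|^{-3}$ \cite{So2}. Insert the bound $|h(y)-h(x)|\le C\min\{K,\|\nabla h\|_q|x-y|^{1-3/q}\}$ in the formula $\nabla\cK h(x)=\int\nabla_x^2\mathcal G(x,y)(h(y)-h(x))\,dy$.

\begin{lemma}\label{A-par}
Let $0<T\le1$, and let $\rho_0\in C(\bar\Omega)$ be positive. For $h\in L^2(0,T;L^p)$, the problem $\rho_0v_t+\cL v=h$, $v(0)=0$, with the slip conditions has a unique solution, and
\[
\|v\|_{H^1(0,T;L^p)}+\|v\|_{L^2(0,T;W^{2,p})}\le C\|h\|_{L^2(0,T;L^p)}.
\]
For $p=q\in(3,6)$ and $v(0)\in H^2\cap V$, one has $\|v\|_{\mathbb E_T}\le C(\|h\|_{L^2(0,T;L^q)}+\|v(0)\|_{H^2})$. The constants are independent of $T$, and depend on $\rho_0$ only through its upper and lower bounds and its modulus of continuity. The same statements hold for $\partial_t-\nu\Delta$.

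For $1<p\le r<\infty$ and $0<t\le1$,
\begin{gather}
\|S(t)h\|_r+t^{1/2}\|S(t)h\|_{W^{1,r}}+t\|\partial_tS(t)h\|_r\le Ct^{-\frac32(\frac1p-\frac1r)}\|h\|_p,\label{heat}\\
\|S(t)\curl g\|_r\le Ct^{-\frac12-\frac32(\frac1p-\frac1r)}\|g\|_p\qquad\text{if }g\in H^1,\ g\times n|_{\partial\Omega}=0.\label{heatcurl}
\end{gather}
The semigroup is strongly continuous on $V$ and preserves the condition $\div v=0$ there.
\end{lemma}

Maximal regularity follows from Solonnikov's theory of parabolic systems \cite{So1} and its independence of the time exponent \cite{Do}; see also \cite{GHT} for $\nu\Delta$ with these boundary conditions. The complementing condition is checked by testing the half-space problem with its solution, which produces the form $\fa$. Estimate \eqref{heat} follows from analyticity and the Gagliardo--Nirenberg inequality, and \eqref{heatcurl} is dual to its gradient bound.

\begin{lemma}
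If $1<p_1<3<p_2<\infty$ and $0<\ell\le1$, then
\begin{equation}\label{morrey}
\|\cN g\|_\infty\le C\big(\ell^{1-3/p_1}\|g\|_{p_1}+\ell^{1-3/p_2}\|g\|_{p_2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{A-neu} and the inequalities of H\"older and Sobolev, the first term bounds the mean of $\cN g$ over $\{y\in\Omega:|y-x|<\ell\}$. By Morrey's inequality, the second bounds the difference between this mean and $\cN g(x)$.
\end{proof}

\end{document}
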